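\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ass}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\NN}{\mathbb N}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cur}{\operatorname{cur}}
\newcommand{\facts}{\operatorname{facts}}
\newcommand{\deck}{\operatorname{deck}}
\newcommand{\ac}{=_{\mathrm{ac}}}
\newcommand{\sbis}{\mathrel{\dot\sim}}
\newcommand{\wbis}{\mathrel{\dot\approx}}
\newcommand{\ifthen}[2]{\mathbf{if}\ #1\ \mathbf{then}\ #2}
\newcommand{\UNI}{\textnormal{\textbf{UNI}}}
\newcommand{\Match}{\textnormal{\textsc{match}}}

\title{A Universal Psi-Calculus:\\ Fully Abstract Representation of Process Calculi}
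\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Psi-calculi are meant as a common framework for process calculi. Representability in the framework has so far been established case by case, and was left open for calculi with multiway or bidirectional communication.

We show that the framework is universal. Consider any calculus with finitary binding operators, an equivariant reduction relation that creates no free names, and a parallel composition obeying the commutative monoid laws. It has a compositional translation into a sorted psi-calculus that is homomorphic for parallel composition, matches reductions up to weak bisimulation congruence, and is fully abstract for reduction-closed barbed congruence, strong or weak as desired. In the strong case, one psi-calculus with computable parameters serves for all calculi with a primitive recursive semantics. These include the join-calculus, the concurrent pattern calculus and mobile ambients.

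The translation adds silent steps and diverges. We prove that the number of silent steps cannot be bounded. In particular, no psi-calculus represents the join-calculus step for step.
\end{abstract}

\section{Introduction}

Much of what is known about the expressiveness of process calculi consists of separations. Joins~\cite{GL15}, symmetric pattern matching~\cite{GGJ14} and the ability to disable a parallel component~\cite{APP16} each resist encoding in calculi that lack them. Psi-calculi~\cite{BJPV11} pursue the opposite programme: to accommodate many calculi in one parametric framework, whose meta-theory is developed only once. Borgstr\"om, Gutkovas, Parrow, Victor and \AA man Pohjola~\cite{BGP16} extended the framework with sorts and abstract pattern matching and represented several standard calculi in it. They asked how it compares with calculi whose communication is not binary, such as the join-calculus and the Kell calculus, or not one-way, such as the concurrent pattern calculus.

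Behind this question lies a general one: which calculi does the framework accommodate? We show that the answer depends on whether silent steps are counted. If each source step must be exactly one psi step, then the join-calculus is out of reach, whatever the parameters. If silent steps are free, then every calculus satisfying a few structural conditions is represented, compositionally and fully abstractly. No rule format is assumed. A reduction may involve any number of components, depend on the absence of others, and copy, move or inspect running processes.

\subsection{Background: Psi-calculi}

A psi-calculus is determined by nominal sets of terms $M,N$, patterns $X$, conditions $\varphi$ and assertions $\Psi$, with some equivariant operations. Its agents are
\[
\overline M\,N.A\qquad \underline M(\lambda\tilde x)X.A\qquad \mathbf{case}\ \tilde\varphi:\tilde A\qquad (\nu a)A\qquad A\mid B\qquad {!A}\qquad \ass\Psi .
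\]
An output and an input communicate when their subjects are channel equivalent. The receiver then substitutes for $\tilde x$ a tuple from the finite set $\Match(N,\tilde x,X)$. The empty $\mathbf{case}$ is written $\mathbf 0$, and one with a single branch is written $\ifthen\varphi A$.

The \emph{frame} $\mathcal F(A)$ is the composition, by an operation $\otimes$ with unit $\mathbf 1$, of the unguarded assertions of $A$, under the restrictions that enclose them. In a transition $\Psi\rhd A\xrightarrow{\alpha}A'$, conditions are evaluated by an entailment relation $\vdash$ against the environment $\Psi$ composed with these assertions. An observer can only test conditions that avoid the restricted names. Entailment need not be monotonic. Sorts determine which names can be restricted, which can be substituted for, and what a channel may carry. We use the definitions of~\cite{BGP16} unchanged.

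\subsection{Weak representation}

We look for a translation $\sem\cdot$ with three properties. It is compositional, with $\sem{P\mid Q}=\sem P\mid\sem Q$. The agents reachable from $\sem P$ by silent steps are, up to weak bisimulation congruence $\approx$, exactly the translations of the processes reachable from $P$. Finally, $P$ and $Q$ are barbed congruent if and only if $\sem P\approx\sem Q$.

Full abstraction alone says little~\cite{GN16,Par16}. Operational correspondence alone is also easy here: the frame can hold the syntax tree of $P$, and entailment can interpret it. Our construction does use such an interpreter. The difficulty is to have all three properties together. Since parallel composition is translated homomorphically, there is no place for a trusted coordinator or a firewall. The components must agree among themselves on the next reduction. An observer can do whatever a component can do, and can also add arbitrary assertions at any time. It must nevertheless be unable to tell barbed congruent processes apart.

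\subsection{Shuffling the reducts}

Consider $P=\tau.a+\tau.b$ and $Q=\tau.b+\tau.a$. If a component could select a step by asserting ``take the first reduct'', then so could the observer, and it would distinguish $P$ from $Q$.

We therefore treat the list of reducts as a face-down deck of cards. Every node of the syntax tree must shuffle the deck by a secret permutation before the top card is drawn. If the observer shuffles first, $\sem Q$ can undo the effect. If it shuffles last, $\sem Q$ has already arranged its deck to agree, card by card, with that of $\sem P$.

The protocol must also hide how many nodes there are. Its actions therefore occupy intervals of a dense time line, so that one action of $\sem P$ can be imitated by several of $\sem Q$. Finally, each round has a fresh session name. This hides past internal steps, and lets a running translation be placed in a new context.

\subsection{Related work}

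\paragraph{Encodings into psi-calculi.}
The representations in~\cite{BJPV11,BGP16} concern variants of the pi-calculus and of CCS. \AA man Pohjola and Parrow~\cite{APP14} use non-monotonic assertions to encode priorities, and \AA man Pohjola~\cite{AP20} encodes mixed choice fully abstractly in a generalisation of the framework. Normann et al.~\cite{NPH14} encode event structures by recording executed events in the frame. We take from these works the use of assertions as a history that enables and disables prefixes. Their encodings are tighter than ours, but each treats particular constructs.

\paragraph{Universality and full abstraction.}
The classical universality theorem is de Simone's~\cite{dS85}. It concerns operators given by a positive rule format without name binding. Fully abstract encodings of name-passing calculi often rely on a protective outer layer, as in Fournet and Gonthier's encodings between the join- and pi-calculi~\cite{FG96}. Nestmann and Pierce~\cite{NP00} give two encodings of choice, a divergent one that is correct up to weak bisimilarity and a divergence-free one with a weaker correctness property. We meet a similar trade-off. The criteria of Gorla~\cite{Gor10}, used for the separations in~\cite{GGJ14,GL15}, forbid added divergence, so those separations do not apply to our main translation. Van Glabbeek~\cite{vG18} compares notions of encoding. We know of no earlier target calculus admitting homomorphic, fully abstract and operationally corresponding translations of all calculi in a comparable class.

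\paragraph{Joint shuffling.}
Letting each of several mistrustful parties apply a secret permutation is the idea behind mental poker~\cite{SRA81} and mix networks~\cite{Cha81}. We use it with nondeterminism in place of randomness and bisimilarity in place of indistinguishability.

\subsection{Results and outline}

Section~\ref{sec:defs} defines source calculi, the psi-calculus \UNI{} and the translation. Section~\ref{sec:meta} proves the two directions of full abstraction. Section~\ref{sec:rep} derives the universality theorem (Theorem~\ref{thm:main}) and its computable version (Theorem~\ref{thm:comp}), and applies them to standard calculi. Section~\ref{sec:limits} shows that unboundedly many silent steps are necessary (Theorem~\ref{thm:join}). It also gives a translation that adds no divergence but has weaker correctness properties.

\section{Definitions}\label{sec:defs}

\subsection{Source calculi}

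We fix countably many sorts of \emph{source names}, each countably infinite, and write $\mathrm n(P)$ for the free names of $P$.

\begin{defi}[Calculus]\label{def:calc}
A \emph{calculus} has a countable set of operators $f$. Its processes, taken up to alpha-equivalence, are given by
\[
P,Q\ ::=\ P\mid Q\quad\big|\quad f(\tilde a;\ \tilde x_1.P_1,\dots,\tilde x_k.P_k).
\]
The distinct names $\tilde x_j$ bind into $P_j$. The arity of $f$ fixes $k\ge0$ and the lengths and sorts of the tuples of names. A \emph{barb} $\beta$ is a natural number together with a tuple of source names. The calculus has equivariant relations $P\to P'$ and $P\downarrow\beta$, where $P\to P'$ implies $\mathrm n(P')\subseteq\mathrm n(P)$.

\emph{Barbed congruence} $\cong$ is the largest symmetric relation such that $P\cong Q$ implies:
\begin{enumerate}
\item if $P\downarrow\beta$ then $Q\downarrow\beta$;
\item if $P\to P'$ then $Q\to Q'$ for some $Q'\cong P'$;
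\item $C[P]\cong C[Q]$ for every context $C$ with one hole.
\end{enumerate}
We require a constant $0$ such that, up to $\cong$, the operation $\mid$ is associative and commutative with unit $0$.
\end{defi}

This is the strong form of the reduction-closed congruence of Honda and Yoshida~\cite{HY95}. It is an equivariant equivalence relation. Reduction need not be preserved by any context.

The \emph{saturation} of a calculus has $\to^*$ in place of $\to$ and $\to^*\downarrow$ in place of $\downarrow$. Its barbed congruence is the \emph{weak barbed congruence} of the original. This includes $\cong$, so the saturation is again a calculus, and it suffices to treat the strong case.

From now on each calculus has, after any saturation, one extra barb $\kw{red}$, with $P\downarrow\kw{red}$ iff $P$ has a reduct. This does not change $\cong$.

A calculus is \emph{effective} if there are algorithms that recognise its operators (coded together with their arities), decide $\downarrow$, and compute from $P$ a finite list of reducts of $P$ containing every reduct up to $\cong$. It is \emph{primitive recursive} if these algorithms are.

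\subsection{Enumerations and shuffles}

\begin{defi}
An \emph{enumeration} assigns to each process $P$, equivariantly, a function $e_P$ from $\NN$ to processes. If $P$ has no reduct then $e_P(j)=P$ for all $j$. Otherwise every $e_P(j)$ is a reduct of $P$, and every reduct is barbed congruent to some $e_P(j)$.

A \emph{shuffle group} for $e$ is a countable transitive group $G$ of permutations of $\NN$ such that, whenever $P\cong Q$, some $h\in G$ satisfies $e_P(j)\cong e_Q(h(j))$ for all $j$.
\end{defi}

A \emph{residue class} is a set $r+m\NN$ with $0\le r<m$. Let $G_0$ consist of the permutations of $\NN$ that map each member of some finite partition into residue classes increasingly onto a residue class. These are residue-class-wise affine permutations in the sense of Kohl~\cite{Koh10}. Each is given by a finite table.

\begin{lem}\label{lem:shuffle}\leavevmode
\begin{enumerate}
\item Every countable family of calculi has enumerations with a common shuffle group.
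\item Every effective calculus has a computable enumeration with shuffle group $G_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose one $P$ in each orbit of reducible processes, and let $e_P$ list each reduct infinitely often. A name permutation that fixes $P$ fixes each of its free names, hence each reduct. So $e$ extends equivariantly. If $P\cong Q$, every $j$ has infinitely many $j'$ with $e_P(j)\cong e_Q(j')$, and conversely. A back-and-forth construction then gives $h$. Let $G$ be generated by the transpositions and one such $h$ for each of the countably many pairs.

(2) An increasing bijection between residue classes maps residue subclasses to residue classes, and a nonempty intersection of two residue classes is one. So $G_0$ is a group. It is transitive, since it can exchange $(j+1)\NN$ and $j+(j+1)\NN$.

To compute $e_P$, rename the free names of $P$ canonically in order of first occurrence, compute the list, rename back, and repeat the list periodically. Let $P\cong Q$, where $e_P$ and $e_Q$ have periods $m$ and $m'$. Put
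\[
Z=\{(a,b): a<m,\ b<m',\ e_P(a)\cong e_Q(b)\}.
\]
Both projections of $Z$ are onto. Split each $a+m\NN$ into residue classes, one for each pair $(a,b)\in Z$, and split each $b+m'\NN$ likewise. Let $h$ map the first class indexed by $(a,b)$ increasingly onto the second.
\end{proof}

Fix a countable family of calculi, with enumerations and a common shuffle group $G$. Operators of different members are regarded as different.

\subsection{Logs and histories}

We use new sorts of names for \emph{nodes} $i,o$, \emph{locations} $l$ and \emph{sessions} $s$. There are three kinds of \emph{facts}:
\[
\begin{array}{ll}
\kw{node}(i,l,f,\tilde a) & \text{node $i$ sits at $l$ and carries the operator $f$ and the names $\tilde a$;}\\
\kw{arg}(i,j,\tilde x,l) & \text{argument $j$ of node $i$ binds $\tilde x$ and is found at $l$;}\\
\kw{entry}(i,s,n) & \text{node $i$ has written the number $n$ in session $s$.}
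\end{array}
\]
Through a fixed surjection, $n\in\NN$ codes a \emph{version} $k\in\NN$, a nonempty interval $(t,t']$ with rational endpoints $t\ge0$ and $t'$, and one of the \emph{actions}
\[
\kw{skip},\qquad\kw{join},\qquad\kw{seal},\qquad\kw{vote}\ g\ \ (g\in G),\qquad\kw{commit}.
\]
The \emph{author} of the entry is the pair $(i,k)$.

\begin{defi}[Log]
A \emph{log} is a finite set of entries of one session whose intervals partition some $(0,T]$, and such that, in the order of these intervals:
\begin{itemize}
\item[(L1)] no join comes after a seal, and every vote comes after some seal;
\item[(L2)] a commit can only come last, and if there is one then every author has joined and voted.
\end{itemize}
We call $T$ its \emph{end}; the empty log has end $0$. A log is \emph{sealed} or \emph{committed} if it contains a seal or a commit, respectively. If the votes of $L$ are $g_1,\dots,g_p$ in order, then $g_L=g_1\circ\dots\circ g_p$.
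\end{defi}

Prefixes of logs are logs, and a log contained in another log is a prefix of it. A history is a syntax tree annotated with the rounds that have been played on its subtrees.

\begin{defi}[History]
\emph{Histories} are terms, not taken up to alpha-equivalence, of the form
\[
H\ ::=\ H\mid H'\quad\big|\quad f^i(\tilde a;\ \tilde x_1.H_1@l_1,\dots,\tilde x_k.H_k@l_k)\quad\big|\quad L(H).
\]
The set $\cur(H)$ of \emph{current authors} consists of the pairs $(i,k)$ where $i$ is a node of $H$ and $k$ is the number of logs above $i$ in $H$. We require that the operators come from one calculus and respect their arities, and that the nodes, the locations and the sessions of the logs are pairwise distinct. In each subterm $L(H')$, the log $L$ must be committed and have exactly the authors $\cur(H')$.

For a location $l$ not occurring in $H$, the set $\facts(H,l)$ is given by
\begin{align*}
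\facts(H\mid H',l)&=\facts(H,l)\cup\facts(H',l),\\
\facts(f^i(\tilde a;\dots),l)&=\{\kw{node}(i,l,f,\tilde a)\}\cup\textstyle\bigcup_j\bigl(\{\kw{arg}(i,j,\tilde x_j,l_j)\}\cup\facts(H_j,l_j)\bigr),\\
\facts(L(H),l)&=L\cup\facts(H,l).
\end{align*}
\end{defi}

Write $\ac$ for equality up to associativity and commutativity of $\mid$. Suppose that all nodes of $H$ have joined $L$. Then $H^L$ is obtained by flattening each parallel composition in $H$, sorting its components by the earliest join in $L$ of one of their nodes, and bracketing to the right. The \emph{value} of a history is the source process defined, by recursion on size, by
\begin{align*}
\val(H\mid H')&=\val(H)\mid\val(H'), & \val(L(H))&=\deck(L,H)(0),\\
\val(f^i(\tilde a;(\tilde x_j.H_j@l_j)_j))&=f(\tilde a;(\tilde x_j.\val(H_j))_j), & \deck(L,H)&=e_{\val(H^L)}\circ g_L .
\end{align*}
If $H\ac H'$ then $H^L=H'^L$. Hence $\val(H)\ac\val(H')$, and so $\val(H)\cong\val(H')$. Once $L$ is sealed, further entries do not change $H^L$, and a further vote $g$ replaces the deck by $\deck(L,H)\circ g$.

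\begin{defi}[Validity]
For a finite set $\Theta$ of facts, let $\Theta_s$ be the set of its entries in session $s$. We call $\Theta$ \emph{valid, with history $H$ and root $l$}, if every $\Theta_s$ is a log and removing the uncommitted logs from $\Theta$ leaves $\facts(H,l)$.
\end{defi}

\begin{lem}[Uniqueness]\label{lem:unique}\leavevmode
\begin{enumerate}
\item If $\facts(H,l)=\facts(H',l')$, then $l=l'$ and $H\ac H'$.
\item If a valid $\Theta$ includes $\facts(H,l)$ and $\facts(H',l')$, and $\cur(H)=\cur(H')$, then $H\ac H'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The root is the only location that occurs in a node fact and in no arg fact. We recover $H$ by induction. Link two nodes if one sits at an argument location of the other, or if they write in the same log. The connected classes are the node sets of the top-level parallel components, so we may assume that there is one component. If all nodes write in some log, the component is $L(H_1)$, where $L$ has the highest versions among such logs, and the other facts are those of $H_1$. Otherwise it is $f^i(\dots)$, where $i$ is the only node at $l$. The facts of its $j$th argument are those of the nodes descending from $l_j$.

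(2) In a valid $\Theta$, each node has exactly one node fact and one arg fact per argument, and each author belongs to at most one committed log. A committed log included in $\Theta_s$ equals $\Theta_s$ by (L2). If $(i,k')\in\cur(H)$ and $k<k'$, then $H$ has a log with author $(i,k)$, and every log of $H$ arises in this way. So $\Theta$ and $\cur(H)$ determine $\facts(H,l)$. Apply (1).
\end{proof}

\subsection{The parameters of \UNI}

We add name sorts $\kw{chan}$ for channels and $\kw{nat}$ for numeric variables, and a constant $\kw{net}$ of sort $\kw{chan}$. The terms of sort $\kw{nat}$ are $n$ and $x+n$, for $n\in\NN$ and $x$ a variable. Entries may contain any such term, but those in a log must contain numerals. The sort of sessions is $\kw{ses}$.
\[
\boxed{\begin{array}{ll}
\multicolumn{2}{c}{\UNI}\\\hline
\text{Terms} & \text{names of sort $\kw{ses}$ or $\kw{chan}$, the constant $\kw{net}$, terms of sort $\kw{nat}$}\\
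\text{Patterns} & \text{names $x$ of sort $\kw{ses}$ or $\kw{nat}$, with $\textsc{vars}(x)=\{\{x\}\}$}\\
\text{Matching} & \text{$\Match(M,x,x)=\{M\}$ if the sorts agree; empty in all other cases}\\
\text{Assertions} & \text{finite sets of facts, with ${\otimes}={\cup}$ and $\mathbf 1=\emptyset$}\\
\text{Conditions} & \text{$M=N$, facts, barbs, $\kw{alive}(s)$, $\kw{may}(i,s,M)$}\\
\text{Channels} & \text{equivalence is $M=N$; sort $\kw{chan}$ sends and receives $\kw{ses}$ and $\kw{nat}$}\\
\text{Substitution} & \text{only $\kw{ses}$ for $\kw{ses}$ and $\kw{nat}$ for $\kw{nat}$; syntactic, adding up numerals}\\
\text{Restriction} & \text{all name sorts except $\kw{nat}$}
\end{array}}
\]

\begin{defi}[Entailment]
We let $\Theta\vdash M=N$ iff $M$ and $N$ are identical, and $\Theta$ entails a fact iff it contains it. The other conditions are entailed only if $\Theta$ is valid, with some history $H$ such that the following holds.
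\begin{itemize}
\item For a barb $\beta$: $\val(H)\downarrow\beta$.
\item For $\kw{alive}(s)$: the log $\Theta_s$ is uncommitted, its authors are in $\cur(H)$, and if it is sealed then all of $\cur(H)$ have joined.
\item For $\kw{may}(i,s,n)$: $\Theta\vdash\kw{alive}(s)$, the author of $\kw{entry}(i,s,n)$ is in $\cur(H)$, and adding this entry to $\Theta_s$ gives a strictly larger log. We then call the entry \emph{legal}.
\end{itemize}
\end{defi}

These parameters meet the requisites of~\cite[Section~2]{BGP16}. They are equivariant, and channel equivalence is identity. Since facts are conditions, equivalent assertions are equal, so $\otimes$ is compositional and satisfies the monoid laws. Substitution is first-order and preserves sorts. The patterns are the single-variable patterns of that paper.

\begin{lem}[Rounds]\label{lem:round}
Let $\Theta$ be valid with history $H$.
\begin{enumerate}
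\item Adding a legal entry gives a valid set with the same root. Its history is $L(H)$ if the entry commits the log $L$, and $H$ otherwise.
\item For any history $L(H)$, the process $\val(L(H))$ is barbed congruent to a reduct of $\val(H)$ if there is one, and to $\val(H)$ otherwise.
\item Let $\val(H)\to P'$ and let $s$ be fresh. There is a sequence of legal entries in $s$ in which all nodes join, one seals, all vote and one commits, forming a log $L$ with $\val(L(H))\cong P'$. The order of the nodes, and who seals and commits, can be prescribed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A committed log contains a vote, so it is sealed. Since the session was alive, its authors are exactly $\cur(H)$. (2) This follows from $\val(H^L)\cong\val(H)$. (3) The joins fix $S=\val(H^L)\cong\val(H)$, so $e_S(j)\cong P'$ for some $j$. Let one node vote for a $g$ with $g(0)=j$, and the others for the identity.
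\end{proof}

\subsection{Agents}

Write $M(x).A$ for $\underline M(\lambda x)x.A$, and $\tau.A$ for $(\nu d)(\overline d\,0.A\mid d(y).\mathbf 0)$ with $d$ fresh. Every node runs the same engine $E$:
\begin{align*}
E(i)&={!(\nu s)}\,\overline{\kw{net}}\,s\ \mid\ {!\kw{net}(s)}.K(i,s),\\
K(i,s)&={!\bigl(\ifthen{\kw{alive}(s)}{\overline{\kw{net}}\,s}\bigr)}\\
&\qquad\mid(\nu c)\Bigl(\overline c\,0\mid{!c(x)}.\bigl(\overline c\,(x+1)\mid\ifthen{\kw{may}(i,s,x)}{\tau.\ass{\kw{entry}(i,s,x)}}\bigr)\Bigr).
\end{align*}
An engine creates sessions, receives them and forwards those that are alive. For each session it receives, a counter generates one guarded command for each possible entry. Such a command tests legality and asserts the entry in a single transition.

\begin{defi}[Translation]
Fix a location $\ell$ and a node name $\iota$. We put $\sem{P\mid Q}=\sem P\mid\sem Q$ and
\begin{multline*}
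\sem{f(\tilde a;\tilde x_1.P_1,\dots,\tilde x_k.P_k)}=\\
(\nu\iota)\Bigl(\ass{\kw{node}(\iota,\ell,f,\tilde a)}\mid E(\iota)\mid\prod_{j=1}^k(\nu\ell)(\nu\tilde x_j)\bigl(\ass{\kw{arg}(\iota,j,\tilde x_j,\ell)}\mid\sem{P_j}\bigr)\Bigr).
\end{multline*}
\end{defi}

The agent $\sem P$ is well-formed, and its free names are $\mathrm n(P)\cup\{\ell\}$.

\section{Meta-theory}\label{sec:meta}

In this section all processes and histories belong to one member of the family.

\subsection{Recollection}

Write $\Rightarrow$ for a possibly empty sequence of $\tau$-transitions, and $A\le_\Psi B$ if $\Psi\otimes\mathcal F(B)$ entails every condition that $\Psi\otimes\mathcal F(A)$ entails. A \emph{weak bisimulation}~\cite{JBPV10,BGP16} is a relation $\mathcal R$, symmetric in its two agents, such that $\mathcal R(\Psi,A,B)$ implies the following for every $\Psi'$.
\begin{itemize}
\item[(W1)] $\mathcal R(\Psi\otimes\Psi',A,B)$.
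\item[(W2)] There are $\Psi\rhd B\Rightarrow B'$ and $\Psi\otimes\Psi'\rhd B'\Rightarrow B''$ with $A\le_\Psi B'$ and $\mathcal R(\Psi\otimes\Psi',A,B'')$.
\item[(W3)] If $\Psi\rhd A\xrightarrow\tau A'$, there is $\Psi\rhd B\Rightarrow B'$ with $\mathcal R(\Psi,A',B')$.
\item[(W4)] If $\Psi\rhd A\xrightarrow\alpha A'$, where $\alpha\ne\tau$ has fresh bound names, there are $\Psi\rhd B\Rightarrow B'\xrightarrow\alpha B''$ and $\Psi\otimes\Psi'\rhd B''\Rightarrow B'''$ with $A\le_\Psi B'$ and $\mathcal R(\Psi\otimes\Psi',A',B''')$.
\end{itemize}
We write $A\wbis_\Psi B$ for weak and $A\sbis_\Psi B$ for strong bisimilarity, omitting $\Psi$ when it is $\mathbf 1$. Weak bisimulation congruence $\approx$ is included in $\wbis$. By its definition, $A\approx B$ holds if $A$ and $B$ are unaffected by substitutions and are related in $\mathbf 1$ by a weak bisimulation that always meets (W3) with at least one transition.

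Structural congruence $\equiv$ is included in every $\sbis_\Psi$~\cite[Section~3.4]{BGP16}. We therefore work up to $\equiv$.

\subsection{Configurations}

\begin{defi}
A \emph{configuration} $A=(\tilde b,\Theta,\Sigma)$ consists of finite sets of \emph{bound names}, of facts, and of \emph{known} sessions. Its \emph{own} nodes are those with a node fact in $\Theta$. There must be at least one, and every node name in $\Theta$ must be own and bound.

An agent \emph{realises} $A$ if it is the restriction by $\tilde b$ of a parallel composition of the facts in $\Theta$, one $E(i)$ for each own $i$, and copies of $K(i,s)$ with $i$ own and $s\in\Sigma$, at least one for each $s\in\Sigma$. In these copies the counter may have advanced and commands may have fired.
\end{defi}

We always take the bound names of the configurations under discussion to be fresh for the environment $\Psi$ and for each other's free names. The \emph{view} of $A$ is $\widehat A=\Psi\cup\Theta$. Nodes and entries coming from $\Psi$ are called \emph{foreign}. In the environment $\Psi$, a configuration has these \emph{moves}.
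\begin{description}
\item[In] Input on $\kw{net}$ of any session $s\notin\tilde b$, which is added to $\Sigma$.
\item[New] Bound output on $\kw{net}$ of a fresh session, changing nothing.
\item[Out] Output on $\kw{net}$ of an $s\in\Sigma$ with $\widehat A\vdash\kw{alive}(s)$. If $s\in\tilde b$, the output is bound and $s$ leaves $\tilde b$.
\item[Create] A silent move adding a fresh session to $\tilde b$ and to $\Sigma$.
\item[Write] A silent move adding to $\Theta$ an entry, legal in $\widehat A$, of an own node in a known session.
\end{description}

\begin{lem}\label{lem:moves}
Each transition of an agent realising $A$ either performs a move of $A$ and leads to a realiser of the result, or is an idle $\tau$-transition to another realiser of $A$. Each realiser can perform each move after some idle transitions.
\end{lem}

\begin{proof}
All guards are evaluated in $\widehat A$. The only free channel is $\kw{net}$, and no channel is ever sent. This gives the three visible moves. A communication on $\kw{net}$ is a Create or forwards a known session, which is idle. A counter step is idle, and firing a command is a Write. Conversely, only Write needs preparation. The session of a legal $\kw{entry}(i,s,n)$ is alive, so it can be forwarded to $E(i)$, where a new copy of $K(i,s)$ counts up to $n$.
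\end{proof}

We may thus argue about configurations instead of agents. A configuration is \emph{closed} if $\Theta$ is valid with root $\ell$, and all its other locations and all its sessions are bound. Its value is that of its history, which is determined up to $\ac$. By scope extension, $\sem P$ realises a closed configuration with value $P$. Silent moves in the environment $\mathbf 1$ preserve closedness.

\subsection{Congruent processes have bisimilar translations}

The following relation will be our bisimulation. It says that the two sides started from congruent processes, and have since filled the same time intervals of the same sessions with the same outward effect.

\begin{defi}[Matching]
Configurations $A$ and $B$ \emph{match in} $\Psi$ if, for $Z\in\{A,B\}$, there are a history $X_Z$ and a set of bound sessions of $Z$, called \emph{private}, with the properties below. The private sessions of one side do not occur in the other. All remaining session names are \emph{shared}. An own author $(i,k)$ of $Z$ has \emph{age} $k-k_0$, where $(i,k_0)\in\cur(X_Z)$.
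\begin{itemize}
\item[(M1)] $\val(X_A)\cong\val(X_B)$. The locations of $X_Z$ are bound and its sessions are private. The facts of $Z$ are $\facts(X_Z,\ell)$, uncommitted logs of other private sessions, and entries in shared sessions.
\item[(M2)] A shared session is bound in both or in neither, and known to both or to neither.
\item[(M3)] In a shared session $s$, either both have entries or neither has. In the first case there are logs $L_Z\subseteq\widehat Z_s$, containing all entries of $Z$ in $s$, such that:
\begin{itemize}
\item[(a)] $L_A$ and $L_B$ have the same end and the same foreign entries, and all own authors in them have one and the same age $d\ge0$;
\item[(b)] each of the following holds of both logs or of neither: it is sealed, it is committed, all own nodes have joined, all own nodes have voted;
\item[(c)] if some own node has voted in $L_Z$, then all own nodes have joined $L_Z$;
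\item[(d)] if all own nodes have voted, there are histories $Y_Z$ whose facts, at some root, are included in $\widehat Z$, such that $\cur(Y_Z)$ is the set of authors who have joined $L_Z$, and
\[
\deck(L_A,Y_A)(j)\cong\deck(L_B,Y_B)(j)\quad\text{for all }j.
\]
\end{itemize}
\end{itemize}
\end{defi}

Matching is symmetric. It is preserved by renaming the bound names of both sides simultaneously, and by enlarging $\Psi$. The definition does not assume that the views are valid.

\begin{lem}[Indistinguishability]\label{lem:key}
Let $A$ and $B$ match in $\Psi$.
\begin{enumerate}
\item If $\widehat A$ is valid with history $H_A$, then $\widehat B$ is valid with a history $H_B$ such that $\val(H_A)\cong\val(H_B)$. The two have the same current foreign authors, and all their current own authors have the same age.
\item $\widehat A$ and $\widehat B$ entail the same conditions, among those that mention no own node and no private session of either side.
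\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: logs.} Let $s$ be shared and suppose that $\widehat A_s$ is a log. We show that $\widehat B_s$ is a log, committed iff $\widehat A_s$ is. Without own entries the two sets are equal. Otherwise $\widehat Z_s$ is the disjoint union of $L_Z$ and a set $R$ of foreign entries, the same on both sides. Since $L_A$ is a prefix of $\widehat A_s$, the entries of $R$ continue from the common end of $L_A$ and $L_B$. Condition (L1) and the position of a commit carry over by (b).

Suppose that $\widehat A_s$ is committed. Some own node is an author, so it has voted. By (c) all own nodes have joined, so all are authors and all have voted. By (b), all own nodes of $B$ have joined and voted too. The foreign entries are the same, so (L2) holds for $\widehat B_s$. We have also shown:
\begin{itemize}
\item[($*$)] in a committed shared log, either there is no own author on either side, or all own nodes have voted on both sides, at the same age $d\ge0$.
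\end{itemize}

\emph{Step 2: the shape of $H_A$.} Call a subterm of $H_A$ \emph{own} if it is $f^i(\dots)$ with $i$ own, or $L(\dots)$ with $L$ a log of $X_A$. An own subterm contains only own nodes, because $\Psi$ does not mention the locations of $X_A$, and the logs of $X_A$ have only own authors. By ($*$) it contains no shared log: below $f^i$ such a log would miss $i$, and below a log of $X_A$ its authors would have negative age. So the maximal own subterms together contribute exactly $\facts(X_A,\ell)$.

Each maximal own subterm sits at $\ell$, since any other location of an own node is an argument location of an own node. A log above one of them is shared, and so by ($*$) it is above all of them. Locations are distinct, so these subterms are components of a single parallel composition. Grouping them and using Lemma~\ref{lem:unique}(1), we get $H_A\ac D[X_A]$, where the context $D$ has only foreign nodes and shared logs, and its hole sits at $\ell$.

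Let $D'$ arise from $D$ by replacing each log $\widehat A_s$ by $\widehat B_s$, and put $H_B=D'[X_B]$. Only logs above the hole change. If such a log has $d$ logs between itself and the hole, its own authors have age $d$ on the side of $A$, and so by ($*$) on the side of $B$. It therefore has the authors required of a history. The nodes, locations and sessions of $X_B$ do not occur in $D$. Thus $H_B$ is a history, and by Step~1 and (M1) it is a history of $\widehat B$. On both sides, the current age is the number of logs above the hole.

\emph{Step 3: values.} If no log lies above the hole, the two values are, up to $\ac$, $C[\val(X_A)]$ and $C[\val(X_B)]$ for one source context $C$. They are congruent by (M1).

Otherwise let $L'_Z(H'_Z)$ be the subterm at the outermost such log. The two values are $C[\val(L'_Z(H'_Z))]$, again for one $C$. As in Step~1, $L'_Z=L_Z\cup R$. By ($*$), clause (d) applies. Since $L_Z$ is sealed, $R$ contains no join, so $\cur(H'_Z)=\cur(Y_Z)$. Lemma~\ref{lem:unique}(2) gives $H'_Z\ac Y_Z$. If $g$ is the product of the votes in $R$, then
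\[
\val(L'_A(H'_A))=\deck(L_A,Y_A)(g(0))\cong\deck(L_B,Y_B)(g(0))=\val(L'_B(H'_B)).
\]
This proves (1).

\emph{Step 4: conditions.} Equations do not depend on the view, and a fact without own nodes is entailed iff it is in $\Psi$. For the other conditions we may assume, by (1) and symmetry, that both views are valid. Barbs agree by (1).

For $\kw{alive}(s)$, the two logs agree on being sealed or committed, on their foreign entries, and on having own entries. Their own authors are current iff $d$ is the current age. By (b) they also agree on whether all own nodes have joined. For $\kw{may}(o,s,n)$ with $o$ not own, it remains to see that the entry extends both logs or neither. This is Step~1 in the environment $\Psi\cup\{\kw{entry}(o,s,n)\}$.
\end{proof}

\begin{lem}[Imitation]\label{lem:imitate}
Let $A$ and $B$ match in $\Psi$, and let $A$ become $A'$ by a Write in a shared session $s$. Then a sequence of Writes takes $B$ to a configuration matching $A'$, with the same private sessions.
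\end{lem}

\begin{proof}
By (M2) and Lemma~\ref{lem:key}, $s$ is known to $B$ and alive in $\widehat B$, and the views have histories $H_A,H_B$ with congruent values. The whole logs $\widehat A_s$ and $\widehat B_s$ satisfy (a)--(d), with $d$ the current age. This is immediate if there are no own entries yet. Otherwise they extend $L_A$ and $L_B$ by the same foreign entries; when (d) applies, these contain no join and permute both decks alike.

Let the new entry occupy $(t,t']$. We divide this interval among one or more entries by current own authors of $B$, as follows.
\begin{itemize}
\item \emph{A seal or a commit.} One node of $B$ performs the same action. A seal is legal in any live session. For a commit, the argument of Step~1 shows that all own nodes of $A$, and hence of $B$, have joined and voted. So the commit is legal for $B$.
\item \emph{A join after which all own nodes of $A$ have joined.} All own nodes of $B$ join. This is legal because the logs are unsealed.
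\item \emph{A vote after which all own nodes of $A$ have voted.} The logs are sealed and alive, so on side $Z$ the authors who have joined are exactly $\cur(H_Z)$. Let $S_Z$ be the value of $H_Z$ sorted by these joins. Then $S_A\cong S_B$, so some $h\in G$ has $e_{S_A}(j)\cong e_{S_B}(h(j))$ for all $j$. Let $g$ be the product of all votes on the side of $A$, including the new one, and $g'$ the product so far on the side of $B$. All own nodes of $B$ vote, the last for $g'^{-1}\circ h\circ g$ and the others for the identity. The decks become $e_{S_A}\circ g$ and $e_{S_B}\circ h\circ g$. So (d) holds with $Y_Z=H_Z$.
\item \emph{Any other entry.} One node of $B$ skips.
\end{itemize}
Take the extended logs as the new $L_A$ and $L_B$. Clauses (a) and (b) hold by construction. Clause (c) holds because a vote is legal only in a sealed, live session. Outside the third case, if all own nodes have voted then they had done so before, and the new entries are neither joins nor votes. So (d) persists.
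\end{proof}

\begin{lem}[Sharing]\label{lem:share}
Let $A$ and $B$ match in $\Psi$, and let $s$ be a private session of $A$ that is known and alive. Then silent moves take $B$ to a configuration that matches $A$ with $s$ shared.
\end{lem}

\begin{proof}
Let $A^0$ be $A$ without the log $L$ of $s$. Let $B$ create a session, which we may call $s$. The result matches $A^0$ with $s$ shared. Since $L$ is uncommitted, removing it does not change the history of the view. Every prefix of $L$ is alive in that history: its authors are current, and if it is sealed it contains all joins of $L$. So $A$ is obtained from $A^0$ by Writes in $\Psi$. Apply Lemma~\ref{lem:imitate} to each of them.
\end{proof}

\begin{prop}\label{prop:complete}
Closed configurations with barbed congruent values are related by $\approx$.
\end{prop}

\begin{proof}
They match in $\mathbf 1$: let $X_A,X_B$ be their histories and make all their sessions private. We show that matching is a weak bisimulation. Clause (W1) was noted above. Clause (W2) holds with $B''=B'=B$, by Lemma~\ref{lem:key}(2), since own nodes and private sessions are bound. For (W3) and (W4) we go through the cases of Lemma~\ref{lem:moves}.
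\begin{itemize}
\item An idle transition, a Create (of a new private session), or a Write in a private session other than a commit needs no answer.
\item A Write in a shared session is answered by Lemma~\ref{lem:imitate}. For a commit in a private session, apply Lemma~\ref{lem:share} first.
\item In and New are answered by the same move.
\item For Out, first make the session shared by Lemma~\ref{lem:share} if it is private. The resulting $B'$ matches $A$, so $A\le_\Psi B'$. By (M2) and Lemma~\ref{lem:key}(2), $B'$ has an output with the same label.
\end{itemize}
In each case the results match, also in any larger environment. Every answer can be preceded by a Create, so (W3) can be met with at least one transition. Finally, closed configurations have no free names of a substitutable sort.
\end{proof}

\subsection{Bisimilar translations come from congruent processes}

An observer that contributes one node can stop all reductions by withholding its vote. It can therefore release them one at a time. This is why weak bisimilarity of translations implies the strong congruence $\cong$.

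\begin{prop}\label{prop:sound}
If $\sem P\wbis\sem Q$ then $P\cong Q$.
\end{prop}

\begin{proof}
An invalid view permits no Write, so it stays invalid as long as the environment is fixed. A view is valid iff it entails $\kw{alive}(s)$ for fresh $s$. Hence (W2) gives:
\begin{itemize}
\item[(V)] if $A\wbis_\Psi B$ and $\widehat A$ is valid, then $\widehat B$ is valid.
\end{itemize}
Call $(\Psi,A,B)$ \emph{controlled} if the following hold.
\begin{enumerate}
\item $A\wbis_\Psi B$.
\item The views are valid with the same root, which is not bound, and with histories $H_A,H_B$ whose values contain no bound name free.
\item For some foreign node $o$, an author $(o,k)$ is current on both sides, and $\Psi$ has no entry by $(o,k')$ with $k'\ge k$.
\end{enumerate}
A legal commit needs the votes of all current authors. So as long as $(o,k)$ has not voted, no move changes either history. Let $\mathcal S$ consist of the pairs $(\val(H_A),\val(H_B))$ of controlled triples. It is symmetric. We show that the composite ${\cong}\,\mathcal S\,{\cong}$ satisfies the three clauses of Definition~\ref{def:calc}. By condition 2, bound names can be renamed away from a given barb or context without changing the values.

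\emph{Barbs.} If $\val(H_A)\downarrow\beta$, then by (W2) $B$ silently reaches a view that entails $\beta$. Its history is still $H_B$, so $\val(H_B)\downarrow\beta$.

\emph{Contexts.} Annotate a source context $C$ with fresh nodes and locations, except that its hole is to sit at the common root. Add the corresponding facts to $\Psi$. By (W1) the result is controlled, and its values are $C[\val(H_A)]$ and $C[\val(H_B)]$.

\emph{Reductions.} Let $\val(H_A)\to P'$. Take a fresh session $s$ and a round from Lemma~\ref{lem:round}(3) with four phases:
\begin{center}
own joins;\quad foreign joins and a seal by $o$;\quad own votes;\quad foreign votes and a commit by $o$.
\end{center}
Let $A$ input $s$ and write the first phase. Add the second phase to the environment, giving $\Psi_1$, and let $A$ write the third, becoming $A_1$. By (W4), (W3) and (W1), $B$ follows to some $B_1$ with $A_1\wbis_{\Psi_1}B_1$. By (V) its view is valid throughout. Its history is still $H_B$, since $o$ has not voted.

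Apply (W2) with the fourth phase as $\Psi'$, and put $\Psi_2=\Psi_1\cup\Psi'$. We obtain $\Psi_1\rhd B_1\Rightarrow B_2$ and $\Psi_2\rhd B_2\Rightarrow B_3$, with $A_1\le_{\Psi_1}B_2$ and $A_1\wbis_{\Psi_2}B_3$. In $\Psi_1$ the session $s$ is sealed and is alive for $A_1$, hence also for $B_2$. So the authors who have joined it on the side of $B$ are exactly $\cur(H_B)$.

In $\Psi_2$ the view of $A_1$ is valid, with a history $L(H_A)$ whose value is congruent to $P'$. By (V) the view of $B_3$ is valid, and therefore so is that of $B_2$. There the log $L'$ of $s$ is committed, and by (L1) and (L2) its authors are $\cur(H_B)$. So the history is $L'(H_B)$. Now $(o,k+1)$ is current and has not voted, so this is also the history for $B_3$. Thus $(\Psi_2,A_1,B_3)$ is controlled. By the clause for barbs, $\val(H_B)\downarrow\kw{red}$. Lemma~\ref{lem:round}(2) gives $\val(H_B)\to Q'\cong\val(L'(H_B))$, as required.

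It follows that $\mathcal S\subseteq{\cong}$. The triple $(\{\kw{node}(o,\ell,0,\varepsilon)\},\sem P,\sem Q)$ is controlled, so $P\cong P\mid0\cong Q\mid0\cong Q$.
\end{proof}

\section{Representing Process Calculi}\label{sec:rep}

\begin{defi}\label{def:rep}
A translation of a calculus into a psi-calculus is \emph{compositional} if $\mid$ and each constructor $f(\tilde a;\tilde x_1.-,\dots,\tilde x_k.-)$ are translated by contexts with one hole per argument, depending equivariantly on the source names $\tilde a,\tilde x_1,\dots,\tilde x_k$. It is a \emph{weak representation} if moreover:
\begin{enumerate}
\item $\sem{P\mid Q}=\sem P\mid\sem Q$;
\item $P\downarrow\beta$ iff $\mathcal F(\sem P)\vdash\beta$;
\item if $P\to P'$, then $\sem P\xrightarrow\tau\Rightarrow A$ for some $A\approx\sem{P'}$;
\item for each run $\sem P=A_0\xrightarrow\tau A_1\xrightarrow\tau\cdots$ there are $P=P_0,P_1,\dots$ such that $A_n\approx\sem{P_n}$, and $P_n=P_{n+1}$ or $P_n\to P_{n+1}$;
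\item $P\cong Q$ iff $\sem P\wbis\sem Q$ iff $\sem P\approx\sem Q$.
\end{enumerate}
\end{defi}

A representation in the sense of~\cite[Section~4]{BGP16} matches transitions one for one, up to $\equiv$, and its contexts mention no fixed name. We allow extra silent steps and, like Gorla~\cite{Gor10}, reserved names. On the other hand we demand homomorphism and full abstraction. The equivalences in clause 5 are those of the whole target calculus, so observers are not restricted to translated processes.

\subsection{Universality}

\begin{thm}[Universality]\label{thm:main}
For every countable family of calculi there is a sorted psi-calculus in which each member has a weak representation.
\end{thm}

\begin{proof}
Build \UNI{} using Lemma~\ref{lem:shuffle}(1). Compositionality and clauses 1 and 2 hold by construction. For clause 3, create a session, play the round of Lemma~\ref{lem:round}(3), and apply Proposition~\ref{prop:complete}. For clause 4, each $A_n$ realises a closed configuration. By Lemma~\ref{lem:round}(1,2) we can choose $P_n$ inductively to be congruent to its value, and Proposition~\ref{prop:complete} applies again. Clause 5 is Propositions~\ref{prop:complete} and~\ref{prop:sound}.
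\end{proof}

\begin{cor}[Weak barbed congruence]\label{cor:weak}
Every calculus has a compositional translation into a sorted psi-calculus, homomorphic for $\mid$, with the following properties. The frame of $\sem P$ entails exactly the weak barbs of $P$, among the original barbs. Up to $\approx$, the agents silently reachable from $\sem P$ are exactly the $\sem{P'}$ with $P\to^*P'$. And $\sem P\approx\sem Q$ iff $P$ and $Q$ are weakly barbed congruent.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the saturation.
\end{proof}

Associativity and commutativity cannot be dropped from Definition~\ref{def:calc}. They hold in every psi-calculus, so clauses 1 and 5 force them in the source.

The group in Lemma~\ref{lem:shuffle}(1) was chosen with knowledge of $\cong$. For effective calculi no such knowledge is needed. Call a psi-calculus \emph{computable} if its data are finitely coded and all its parameters, including entailment, are computable.

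\begin{thm}[Computable universality]\label{thm:comp}
Every effective calculus has a weak representation in a computable psi-calculus. There is a single computable psi-calculus in which all primitive recursive calculi have weak representations. The translations are computable and of linear size.
\end{thm}

\begin{proof}
Use $G_0$ and the enumeration of Lemma~\ref{lem:shuffle}(2), with a computable coding of entries. A history of $\Theta$ is built from the facts of $\Theta$, so validity is decided by a finite search. Values are computable, and hence so is entailment.

For the second claim, observe that the definition of \UNI{} uses only the operators, the relation $\downarrow$ and the equivariant map $e$ of each member. The proofs use the other properties only for the member being translated. So we may take one member for every triple of primitive recursive programs, whether or not it describes a calculus. We enforce equivariance by running the programs on canonical renamings, and we discard listed results that are not processes or have new free names. The barb $\kw{red}$ holds when the remaining list is nonempty. This family is uniformly computable.
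\end{proof}

\subsection{Standard calculi}

To bring a calculus under Definition~\ref{def:calc}, we regard the shape of its data as part of the operator, and the names in the data as arguments or binders. Its structural congruence preserves reductions and barbs, and so is included in $\cong$. This supplies the monoid laws, and it suffices to list reducts up to structural congruence.

In the \emph{join-calculus}~\cite{FG96} there is one operator for each shape of message and of definition. The arguments of a definition are its reaction bodies and its scope. The defined names bind into all of them, and the received names into the respective bodies. A process has finitely many redexes, found by inspecting its top-level messages.

In the \emph{concurrent pattern calculus}~\cite{GGJ14} there is one prefix operator for each shape of pattern. Restriction and replication are unary operators. Two unfoldings of each replication expose all redexes up to structural congruence. The same holds for \emph{mobile ambients}~\cite{CG00}, and for the pi-calculus with polyadic messages or polyadic synchronisation.

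In the \emph{Kell calculus}~\cite{SS05}, process variables form a further sort of source names, and free process variables are inert. Passivation needs no special treatment, since reduction is an arbitrary relation on terms.

All of these calculi are primitive recursive, the last one provided that its pattern matching is. They are therefore weakly represented in the one psi-calculus of Theorem~\ref{thm:comp}. Theorem~\ref{thm:main} also covers calculi with priorities or reliable broadcast, where reduction is not preserved by parallel composition.

\section{Silent Steps and Divergence}\label{sec:limits}

\subsection{Silent steps cannot be bounded}

A psi transition involves at most two prefixes, which limits the branching of an agent. Let $|A|$ be the number of agent constructors in $A$.

\begin{lem}\label{lem:count}
Let $A$ be an agent of any sorted psi-calculus. Suppose that $|\Match(N,\tilde x,X)|\le\mu$ whenever $N$ is a renaming of an output object of $A$ and $(\lambda\tilde x)X$ is a renaming of an input pattern of $A$. Then the $\tau$-derivatives of $A$, in all environments together, fall into at most $\mu|A|^3$ classes of $\equiv$. Each class has a member of size $O(|A|^2)$.
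\end{lem}

\begin{proof}
With each unguarded occurrence of a prefixed agent $p$ we associate a \emph{form} $(\nu\tilde b)(p\mid R)$, by walking from the root of $A$ to $p$. At a $\mathbf{case}$ we keep only the branch we enter. At $!B$ we unfold to $B\mid{!B}$ and enter the new copy. The restrictions passed are moved to the front. Each step adds $O(|A|)$ to the size, and there are at most $|A|$ forms.

By induction on derivations, the derivative of an input or output transition is, up to $\equiv$, the result of firing $p$ in one of these forms. Unused copies are absorbed by $B\mid{!B}\equiv{!B}$. An output form and an input form, with their bound names renamed apart, yield at most $\mu$ results of communication. A $\tau$-transition of $!B$ takes place inside one copy of $B$ or between two copies. So the number $t$ of classes satisfies
\[
t(B\mid C)\le t(B)+t(C)+2\mu|B||C|,\qquad t(!B)\le t(B)+\mu|B|^2,\qquad t((\nu a)B)\le t(B).
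\]
For $\mathbf{case}$ it is at most the sum over the branches, and for prefixes and assertions it is $0$. Both bounds follow by induction on $A$.
\end{proof}

\begin{thm}\label{thm:join}
Let $\sem\cdot$ be a compositional translation of the join-calculus into any sorted psi-calculus, not necessarily homomorphic for $\mid$.
\begin{enumerate}
\item For some $P$, the $\tau$-derivatives of $\sem P$ and the translations of the reducts of $P$ do not coincide up to $\sbis$.
\item Suppose that $\sem P\wbis\sem Q$ implies that $P$ and $Q$ have the same weak barbs. Then there is no $r$ such that, whenever $P\to P'$, the agent $\sem P$ reaches some $A\wbis\sem{P'}$ in at most $r$ silent steps.
\end{enumerate}
In particular, no psi-calculus is a representation of the join-calculus in the sense of~\cite{BGP16}, with silent actions corresponding exactly to silent actions.
\end{thm}

\begin{proof}
Fix $k$. For $1\le q\le k$ and $1\le j\le n$, let $D_{q,j}$ be the definition $d_{q,j}\langle\rangle\triangleright d_{q,j-1}\langle\rangle\mid d_{q-1,n}\langle\rangle$, where a message with an index $0$ is read as the process $0$. Let $J_n$ consist of these definitions, nested in lexicographic order, around
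\[
\mathbf{def}\ \ t\langle\rangle\mid\prod_qc_q\langle x_q,y_q\rangle\ \triangleright\ \prod_q\bigl(x_q\langle\rangle\mid y_q\langle\rangle\bigr)\quad\mathbf{in}\quad t\langle\rangle\mid\prod_{q,j}c_q\langle d_{q,j},a_{q,j}\rangle ,
\]
where the $a_{q,j}$ are distinct free names. The process $J_n$ has a reduct for each of the $n^k$ tuples $(j_1,\dots,j_k)$. The weak barbs of this reduct are the $a_{q,j_q}$. All its maximal runs have length $\sum_qj_qu_q$, where $u_1=1$ and $u_{q+1}=1+nu_q$. These lengths are pairwise distinct, because $u_q>(n-1)(u_1+\dots+u_{q-1})$.

The process $J_n$ is built from $O(n)$ occurrences of finitely many operators. So $|\sem{J_n}|=O(n)$, and the data in $\sem{J_n}$ lie in finitely many orbits, independently of $n$. A finite product of orbits has finitely many orbits, and $\Match$ is equivariant with finite values. Lemma~\ref{lem:count} therefore applies with $\mu$ independent of $n$.

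(1) If the two sets always coincided, then $P$ and $\sem P$ would always have the same longest run. With $k=4$, the agent $\sem{J_n}$ would have $n^4$ inequivalent $\tau$-derivatives. It has only $O(n^3)$.

(2) The data of a derivative are renamings of old data, or result from substituting a match into old data. By equivariance they again lie in finitely many orbits. Iterating Lemma~\ref{lem:count}, we see that $\sem{J_n}$ reaches $O(n^p)$ classes of $\sbis$ within $r$ steps, where $p$ depends only on $r$. The hypothesis requires $n^k$ classes. Take $k>p$.
\end{proof}

\subsection{Avoiding divergence}

Divergence cannot be removed from Theorem~\ref{thm:main} in general. By Lemma~\ref{lem:count} and K\"onig's lemma, an agent without infinite silent runs silently reaches only finitely many classes of $\sbis$. A terminating source process may have infinitely many inequivalent reducts. For effective calculi we can avoid added divergence if we give up full abstraction and compare only reductions and barbs.

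\begin{prop}\label{prop:nodiv}
Every effective calculus has a compositional translation $\sem\cdot'$ into a computable psi-calculus, homomorphic for $\mid$, with the following property. Each agent $A$ reachable from $\sem P'$ has only silent transitions and can be assigned a process $v(A)$, with $v(\sem P')=P$, such that:
\begin{enumerate}
\item $\mathcal F(A)\vdash\beta$ iff $v(A)\downarrow\beta$;
\item if $v(A)\to Q$, then $A\xrightarrow\tau\Rightarrow A'$ with $v(A')\cong Q$;
\item if $A\xrightarrow\tau A'$, then $v(A)\cong v(A')$ or $v(A)\to v(A')$, and every infinite run has infinitely many steps of the second kind.
\end{enumerate}
Hence $\sem P'$ diverges iff $P$ does.
\end{prop}

\begin{proof}
Replace entries by facts $\kw{tick}(i,n)$, and $E(i)$ by
\[
(\nu c)\Bigl(\overline c\,0\mid{!c(x)}.\bigl(\ifthen{\kw{more}(x)}{\overline c\,(x+1)}\ \mid\ \ifthen{\kw{may}(i,x)}{\tau.\ass{\kw{tick}(i,x)}}\bigr)\Bigr).
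\]
A set is now valid if it consists of $\facts(H,l)$, for a history $H$ without logs and with $p$ nodes, and ticks of these nodes with distinct numbers $n_1<n_2<\cdots$, subject to two rules. First, for $r\le p$ we have $n_r=r$, and these ticks come from distinct nodes. Once all $p$ are present they sort $H$ as joins did, giving a value $S_p$. Second, for $r\ge p$, the difference $n_{r+1}-n_r$ is a position in the finite, equivariant list of reducts of $S_r$, and $S_{r+1}$ is the reduct at that position.

Let $v$ be the last $S_r$, or $\val(H)$ if there are fewer than $p$ ticks. A valid set entails the barbs of $v$. It entails $\kw{may}(i,n)$ if $n$ exceeds all its tick numbers and adding $\kw{tick}(i,n)$ preserves validity. It entails $\kw{more}(n)$ if it entails some $\kw{may}(i,n')$ with $n'>n$. Equations and facts are entailed as before.

Clause 1 is immediate. Commands persist until they fire, and a counter can always advance to a permitted number. So every permitted tick can be written, which gives clause 2. The first $p$ ticks preserve $v$ up to $\ac$, and each later tick reduces it. A fixed frame entails $\kw{more}(n)$ for only finitely many $n$, so only finitely many counter steps can occur without a tick. This gives clause 3.
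\end{proof}

\section{Conclusions and further work}

Up to silent steps, sorted psi-calculi represent every calculus in the sense of Definition~\ref{def:calc}, compositionally and fully abstractly, with parallel composition translated as itself. For strong barbed congruence one computable instance suffices for all primitive recursive calculi. Step for step, no instance represents the join-calculus. In particular, the calculi with multiway and bidirectional communication considered in Section~\ref{sec:rep} need no extension of the framework, but joins do need a weaker notion of representation.

These results concern expressive power, and do not provide a distributed implementation. Entailment in \UNI{} evaluates the source semantics, and every node takes part in every reduction. The proofs have not been machine-checked.

Two questions remain open. The instance that Corollary~\ref{cor:weak} provides for weak barbed congruence need not be computable, since its shuffle group depends on that congruence. We do not know whether a computable instance exists for every effective source. Nor do we know whether every effective calculus has a translation that combines the full abstraction of Theorem~\ref{thm:comp} with the divergence reflection of Proposition~\ref{prop:nodiv}.

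\end{document}
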